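\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2.4cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the Zagier duality]{A short proof of the Zagier duality for vector-valued mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zagier duality, Poincar\'e series, harmonic weak Maass form}

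\begin{abstract}
Choi and Lim showed that an $H$-group carries a unique pair of families of vector-valued forms, of integer weights $k+2$ and $-k$ with $k>0$, whose coefficients satisfy the Zagier duality. They identified the first family, and the images of the second under $D^{k+1}$ and $\xi_{-k}$, with Poincar\'e series. We give a short proof of this theorem in which no Fourier coefficient is evaluated and no inner product appears. The forms of weight $-k$ are averages of a Taylor remainder, which is an integral from $\bar\tau$ to $\tau$. The two endpoints give the two differential identities, and the duality says that a differential with two singularities on the Riemann sphere has opposite residues at them. We also show that one condition in the original statement must be read as a condition on principal parts, and we determine when its literal form holds.
\end{abstract}

\maketitle

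\section{Introduction}\label{section1}

While studying traces of singular moduli, Zagier \cite{Zag} found two families of weakly holomorphic modular forms, of weights $1/2$ and $3/2$, whose tables of coefficients are negative transposes of each other. This \emph{Zagier duality} also occurs in integer weight. On $\SL_2(\ZZ)$, with $q=e^{2\pi i\tau}$, the two forms of weight $4$
\[
E_4=1+240q+\cdots,\qquad E_4\,(j-984)=q^{-1}+141444q+\cdots
\]
supply the first coefficients of the form of weight $-2$
\[
E_4E_6/\Delta=q^{-1}-240-141444q-\cdots.
\]

Bringmann and Ono \cite{BO} and Folsom and Ono \cite{FO} found dualities in which one family consists of harmonic weak Maass forms. Guerzhoy \cite{Gue} called such a pair of families a \emph{grid} and constructed grids of even weight on $\SL_2(\ZZ)$, and Cho and Choie \cite{CC} treated Weil representations. Choi and Lim \cite{CL} then proved existence and uniqueness for unitary representations of an arbitrary $H$-group, and described the grid by Poincar\'e series. Later work covers canonical bases of weakly holomorphic forms \cite{GJM} and grids of real weight \cite{LL}.

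The proofs known to us for harmonic weak Maass forms follow three routes. Choi and Lim start from the Bessel expansions of Poincar\'e series and rearrange conditionally convergent sums in order to extend Knopp's theorem \cite{Kno} on periods of supplementary functions. They obtain uniqueness from the pairing of Bruinier and Funke \cite{BF}. The second route computes the coefficients of both families as series of Kloosterman sums and Bessel functions, with separate formulas at index zero, and compares them \cite{BO,BKR,CD}. The third route \cite{CC} combines the existence theorem of \cite{BF}, Stokes' theorem for a regularized Petersson product, and an orthogonality theorem of Bruinier, Ono and Rhoades \cite{BOR}. In this paper we prove the theorem of Choi and Lim without any of these tools. We use Taylor's formula, the residue theorem and the usual majorant for Poincar\'e series.

We need some notation. Let $\Gamma\subset\SL_2(\RR)$ be an $H$-group, that is, a finitely generated Fuchsian group of the first kind with a cusp. We assume that $-I_2\in\Gamma$ and that $\infty$ is a cusp, with stabilizer $\Gamma_\infty=\pm\langle T\rangle$, where $T=\sm1&\lambda\\0&1\esm$ and $\lambda>0$. Let $k$ be a positive integer. As in \cite[section 2.1]{CL}, let $\chi$ be a unitary character of $\Gamma$ with $\chi(-I_2)=(-1)^k$, and let $\rho:\Gamma\to\GL(p,\CC)$ be a unitary representation which is diagonal on parabolic elements and has $\rho(-I_2)=I_p$. With $\ee_1,\dots,\ee_p$ the standard basis of $\CC^p$, define $\kappa_j,\kappa_j'\in[0,1)$ by
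\[
\chi(T)\rho(T)\ee_j=e^{2\pi i\kappa_j}\ee_j,\qquad
\bar\chi(T)\bar\rho(T)\ee_j=e^{2\pi i\kappa'_j}\ee_j .
\]
We write $\tau=u+iv\in\HH$ and
\[
\varphi_t(z):=e^{2\pi itz},\qquad
D:=\frac1{2\pi i}\frac{\partial}{\partial\tau},\qquad
\xi_{-k}F:=2iv^{-k}\,\overline{\frac{\partial F}{\partial\bar\tau}} .
\]
The space of weakly holomorphic modular forms of weight $k+2$ is denoted by $M^!_{k+2,\chi,\rho}(\Gamma)$. The harmonic weak Maass forms of weight $-k$ which $\xi_{-k}$ sends to cusp forms make up $H^*_{-k,\bar\chi,\bar\rho}(\Gamma)$, and $G^+$ is the holomorphic part of such a form $G$ (see section \ref{section2}).

\begin{dfn}\label{grid}
A \emph{vector-valued grid} of weight $k+2$, character $\chi$ and type $\rho$ on $\Gamma$ consists of forms
\[
f_{n_1,\alpha_1}\in M^!_{k+2,\chi,\rho}(\Gamma)\quad(n_1-\kappa_{\alpha_1}\ge0),\qquad
G_{n_2,\alpha_2}\in H^*_{-k,\bar\chi,\bar\rho}(\Gamma)\quad(n_2-\kappa'_{\alpha_2}>0),
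\]
where $n_1,n_2\in\ZZ$ and $1\le\alpha_1,\alpha_2\le p$, with the following properties.
\begin{enumerate}
\item At each cusp inequivalent to $\infty$, both $f_{n_1,\alpha_1}$ and the principal part of $G^+_{n_2,\alpha_2}$ (its terms of negative exponent) vanish.
\item The expansions at $\infty$ have the shape
\begin{align*}
f_{n_1,\alpha_1}&=\varphi_{(-n_1+\kappa_{\alpha_1})/\lambda}\,\ee_{\alpha_1}
+\sum_{j=1}^p\sum_{l+\kappa_j>0}a_{n_1,\alpha_1}(l,j)\,\varphi_{(l+\kappa_j)/\lambda}\,\ee_j,\\
G^+_{n_2,\alpha_2}&=\varphi_{(-n_2+\kappa'_{\alpha_2})/\lambda}\,\ee_{\alpha_2}
+\sum_{j=1}^p\sum_{l+\kappa'_j\ge0}b_{n_2,\alpha_2}(l,j)\,\varphi_{(l+\kappa'_j)/\lambda}\,\ee_j.
\end{align*}
\item For all indices,
\[
a_{n_1,\alpha_1}(n_2-\kappa_{\alpha_2}-\kappa'_{\alpha_2},\alpha_2)
=-b_{n_2,\alpha_2}(n_1-\kappa_{\alpha_1}-\kappa'_{\alpha_1},\alpha_1).
\]
\end{enumerate}
\end{dfn}

For $n\in\ZZ$ and $1\le\alpha\le p$ we have the Poincar\'e series
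\begin{equation}\label{poincare}
P_{n,\alpha,\chi,\rho}(\tau):=\sum_{\gamma=\sm a&b\\c&d\esm\in\Gamma_\infty\backslash\Gamma}
\frac{e^{2\pi i(-n+\kappa_\alpha)\gamma\tau/\lambda}}{\chi(\gamma)(c\tau+d)^{k+2}}\,\rho(\gamma)^{-1}\ee_\alpha ,
\end{equation}
and likewise $P_{n,\alpha,\bar\chi,\bar\rho}$, with $\kappa'_\alpha$ in place of $\kappa_\alpha$. The following is \cite[Theorem 1.2]{CL}.

\begin{thm}[Choi and Lim]\label{main}
Let $\Gamma$, $k$, $\chi$ and $\rho$ be as above. There is exactly one vector-valued grid of weight $k+2$, character $\chi$ and type $\rho$ on $\Gamma$. It satisfies $f_{n_1,\alpha_1}=P_{n_1,\alpha_1,\chi,\rho}$ and
\begin{align}
D^{k+1}G_{n_2,\alpha_2}&=\Bigl(\frac{-n_2+\kappa'_{\alpha_2}}{\lambda}\Bigr)^{k+1}P_{n_2,\alpha_2,\bar\chi,\bar\rho},\label{imageD}\\
\xi_{-k}G_{n_2,\alpha_2}&=\frac{(-4\pi)^{k+1}}{k!}\Bigl(\frac{-n_2+\kappa'_{\alpha_2}}{\lambda}\Bigr)^{k+1}P_{n_2',\alpha_2,\chi,\rho},\label{imagexi}
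\end{align}
where $n_2'=-n_2$ if $\kappa_{\alpha_2}=0$ and $n_2'=1-n_2$ if $\kappa_{\alpha_2}>0$.
\end{thm}

\begin{rmk}
Several ingredients of the proof come from earlier work.
\begin{enumerate}
\item The forms $G_{n_2,\alpha_2}$ that we construct are the Maass--Poincar\'e series going back to Niebur \cite{Nie} and Fay \cite{Fay}. Their seed is usually written as a Whittaker function or an incomplete gamma function, and formulas like \eqref{imageD} and \eqref{imagexi} are well known for them (see \cite{BKR} and \cite[section 2.2]{ABR}). We view the seed as an exponential minus its Taylor polynomial at $\bar\tau$. Rademacher \cite{Rad} and Knopp \cite{Kno} also subtract a Taylor polynomial from each term, but they center it at $\gamma\infty$ rather than at $\gamma\bar\tau$.
\item The matching of $\gamma$ with $\gamma^{-1}$ is taken from the computational proofs (see \cite{CL} and \cite[section 3.2]{CD}), and closing the contour in an unfolded integral is the classical way to reach the Bessel functions. For weakly holomorphic forms, duality follows from the residue theorem on the modular curve; see Kaneko's argument in \cite{Zag}, and \cite{Cho,GJM}. We instead apply the residue theorem on the sphere, once for each double coset. The non-holomorphic correction has no residue there, and index zero is not a special case. We have not found this step, Lemma \ref{residue}, in the literature.
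\item Uniqueness is proved by the classical argument, based on Hecke's estimate, that holomorphic modular forms of negative weight vanish. It applies equally well to the non-holomorphic coefficients.
\end{enumerate}
\end{rmk}

Condition (1) needs a comment. In \cite[Definition 1.1]{CL} it says that $G^+_{n_2,\alpha_2}$ ``vanishes'' at the other cusps. This has to be understood as the vanishing of the principal part, because otherwise a grid need not exist. The next proposition, which is not used in the proof of Theorem \ref{main}, settles the literal reading. For a cusp $g\infty$ with $g\in\SL_2(\RR)$, write its stabilizer in $\Gamma$ as $\pm\langle T_g\rangle$, where $T_g=g\sm1&h\\0&1\esm g^{-1}$ and $h>0$.

\begin{prop}\label{literal}
Let $g\infty$ be a cusp inequivalent to $\infty$. The forms $G^+_{n_2,\alpha_2}$ of Theorem \ref{main} all have constant term zero at $g\infty$ if and only if $1$ is not an eigenvalue of $\chi(T_g)\rho(T_g)$.
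\end{prop}

A grid in the literal sense is also a grid in the sense of Definition \ref{grid}. Hence Theorem \ref{main} and Proposition \ref{literal} prove the literal statement in every case in which it is true.

\begin{exa}
Take $\Gamma=\Gamma_0(2)$, $k=4$, $p=1$ and trivial $\chi$ and $\rho$. By uniqueness,
\[
G_{1,1}(\tau)=G^+_{1,1}(\tau)=\frac{\eta(\tau)^8}{\eta(2\tau)^{16}}=q^{-1}-8+\cdots .
\]
This form does not vanish at the cusp $0$, since $\tau^4G_{1,1}(-1/\tau)=256\,\eta(\tau)^8/\eta(\tau/2)^{16}$ tends to $256$ as $v\to\infty$.
\end{exa}

Section \ref{section2} contains the definitions and two standard lemmas on Poincar\'e series. Section \ref{section3} treats a single term of the series, and the group $\Gamma$ plays no part in it. In section \ref{section4} we sum over $\Gamma$ and prove Theorem \ref{main} and Proposition \ref{literal}.

\section{Vector-valued modular forms}\label{section2}

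This section fixes our conventions and records the convergence and unfolding of Poincar\'e series. We use two textbook facts about $\Gamma$ (see \cite[Chapter 2]{Iwa} and \cite{Shi}). First, $\Gamma\backslash\HH$ is the union of a compact set and finitely many cusp neighborhoods. Second, the lower left entry $c$ of any element of $\Gamma$ outside $\Gamma_\infty$ satisfies $|c|\ge1/\lambda$ (Shimizu's lemma).

\subsection{Vector-valued modular forms}\label{section2.1}
Put $\sigma:=\chi\rho$. This is a unitary representation with $\sigma(-I_2)=(-1)^kI_p$. For $r\in\ZZ$ and $\gamma=\sm a&b\\c&d\esm\in\SL_2(\RR)$, let
\[
(F|_r\gamma)(z):=(cz+d)^{-r}F(\gamma z).
\]
A function $F:\HH\to\CC^p$ has \emph{weight $r$ and type $\sigma$} if $F|_r\gamma=\sigma(\gamma)F$ for all $\gamma\in\Gamma$. Its behavior at a cusp $g\infty$ means the behavior of $F|_rg$ as $v\to\infty$, uniformly in $u$. Suppose that $F$ is $O(e^{Cv})$ at every cusp for some $C$. It is a \emph{weakly holomorphic modular form} if it is holomorphic, and a \emph{cusp form} if in addition it tends to $0$ at every cusp. For $r=-k$, it is a \emph{harmonic weak Maass form} if it is smooth and annihilated by
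\begin{equation}\label{laplace}
\Delta_{-k}=-4v^2\frac{\partial^2}{\partial\tau\partial\bar\tau}-2ikv\frac{\partial}{\partial\bar\tau}
=-4v^{k+2}\frac{\partial}{\partial\tau}\,v^{-k}\frac{\partial}{\partial\bar\tau}.
\end{equation}

The holomorphic part in Definition \ref{grid} is defined by the Fourier expansion \cite[section 3]{BF}. Each $F\in H^*_{-k,\bar\chi,\bar\rho}(\Gamma)$ is a sum $F^++F^-$ with components
\begin{equation}\label{expansion}
F_j^+=\sum_{t\gg-\infty}c_j^+(t)\,\varphi_t,\qquad
F_j^-=\sum_{t<0}c_j^-(t)\Bigl(\int_{4\pi|t|v}^\infty s^ke^{-s}\,ds\Bigr)\varphi_t,
\end{equation}
where $t$ runs over $(\ZZ+\kappa_j')/\lambda$. There is an expansion of the same shape at every cusp, and its non-holomorphic part tends to $0$ as $v\to\infty$. So conditions (1) and (2) for $G_{n_2,\alpha_2}$ say exactly that this form is bounded at the cusps inequivalent to $\infty$, and that $G_{n_2,\alpha_2}-\varphi_{(-n_2+\kappa'_{\alpha_2})/\lambda}\ee_{\alpha_2}$ is bounded as $v\to\infty$.

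\subsection{Vector-valued Poincar\'e series}\label{section2.2}
We begin with the usual estimate for Eisenstein series.

\begin{lem}\label{majorant}
Let $g\infty$ be a cusp, and let $\sm*&*\\c&d\esm$ run over the classes in $\Gamma_\infty\backslash\Gamma g$ with $c\ne0$. Then $|c|\ge c_0$ for some $c_0>0$, and
\[
\sum|c\tau+d|^{-k-2}=O(v^{-k-1})\qquad(v\ge1).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{majorant}]
For $M\in\Gamma g$, the matrix $M\sm1&h\\0&1\esm M^{-1}\in\Gamma$ has lower left entry $-hc^2$. By Shimizu's lemma we may take $c_0=(h\lambda)^{-1/2}$. For distinct classes $M$ and $M'$, the same lemma applied to $M'M^{-1}$ gives $|c'd-cd'|\ge1/\lambda$. Thus the points $-d/c$ with $X\le|c|<2X$ are at least $(4\lambda X^2)^{-1}$ apart. For $X\ge c_0$ these terms contribute at most
\[
X^{-k-2}\Bigl(2v^{-k-2}+4\lambda X^2\int_\RR\frac{dx}{|\tau-x|^{k+2}}\Bigr)=O(X^{-k}v^{-k-1}).
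\]
Now sum over $X=c_0,2c_0,4c_0,\dots$.
\end{proof}

On a compact subset of $\CC\setminus\RR$, the ratio $|cz+d|/|ci+d|$ lies between two positive constants, so the sum in the lemma converges locally uniformly there. Also,
\begin{equation}\label{height}
\operatorname{Im}(M\tau)\le(c_0^2v)^{-1}\qquad(M\in\Gamma g,\ c\neq0).
\end{equation}
No class has $c=0$ if $g\infty$ is inequivalent to $\infty$, and only the trivial class has $c=0$ if $g=I_2$. It follows that \eqref{poincare} converges absolutely and locally uniformly, tends to $0$ at the cusps inequivalent to $\infty$, and satisfies
\begin{equation}\label{Pgrowth}
P_{n,\alpha,\chi,\rho}=\varphi_{(-n+\kappa_\alpha)/\lambda}\,\ee_\alpha+O(v^{-k-1})\qquad(v\ge1).
\end{equation}
Hence $P_{n,\alpha,\chi,\rho}\in M^!_{k+2,\chi,\rho}(\Gamma)$. It is a cusp form if $n-\kappa_\alpha<0$, and otherwise it satisfies conditions (1) and (2) for $f_{n,\alpha}$.

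Let $L$ be the line $\RR+i$, oriented from left to right. Let $\mathcal C$ be any set of representatives for the double cosets $\Gamma_\infty\gamma\Gamma_\infty$ with $\gamma\in\Gamma$, $\gamma\notin\Gamma_\infty$.

\begin{lem}\label{unfold}
Let $\psi:\HH\to\CC$ be continuous, and suppose that the series
\[
F=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\psi|_r\gamma)\,\sigma(\gamma)^{-1}\ee_\alpha
\]
is well defined and converges absolutely and locally uniformly. If $t\in\RR$ and $\sigma(T)\ee_\beta=e^{2\pi it\lambda}\ee_\beta$, then
\[
\int_i^{i+\lambda}(F-\psi\ee_\alpha)_\beta\,\varphi_{-t}\,d\tau
=\sum_{\gamma\in\mathcal C}\sigma(\gamma^{-1})_{\beta\alpha}\int_L(\psi|_r\gamma)\,\varphi_{-t}\,d\tau .
\]
The same holds with $\bar\sigma$ in place of $\sigma$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{unfold}]
The matrices $\gamma T^m$ with $\gamma\in\mathcal C$ and $m\in\ZZ$ represent each nontrivial coset exactly once. By the hypothesis on $t$, the contribution of $\gamma T^m$ to the integrand at $\tau$ equals that of $\gamma$ at $\tau+m\lambda$. The translates of the segment fill out $L$.
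\end{proof}

\section{Taylor remainders}\label{section3}

In this section we fix $\nu>0$ and put $C_\nu:=(-2\pi i\nu)^{k+1}/k!$. Taylor's formula for $\varphi_{-\nu}$ at a point $w\in\CC$ reads
\begin{equation}\label{taylor}
R(z,w):=\varphi_{-\nu}(z)-\sum_{j=0}^k\varphi_{-\nu}^{(j)}(w)\frac{(z-w)^j}{j!}
=C_\nu\int_w^z(z-s)^k\varphi_{-\nu}(s)\,ds .
\end{equation}
For $\gamma=\sm a&b\\c&d\esm\in\SL_2(\RR)$ we define
\[
R_\gamma(z,w):=(cz+d)^kR(\gamma z,\gamma w).
\]
This function is holomorphic for $z,w\ne\gamma^{-1}\infty$.

\begin{lem}\label{term}
We have
\begin{equation}\label{derivatives}
\frac{\partial^{k+1}R_\gamma}{\partial z^{k+1}}=k!\,C_\nu\,(\varphi_{-\nu}|_{k+2}\gamma)(z),\qquad
\frac{\partial R_\gamma}{\partial w}=-C_\nu(z-w)^k(\varphi_{-\nu}|_{k+2}\gamma)(w).
\end{equation}
If $\operatorname{Im}w<0$, then
\begin{equation}\label{bound}
|R_\gamma(z,w)|\le\frac{|C_\nu|\,|z-w|^{k+1}}{|cz+d|\,|cw+d|^{k+1}}\,
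\max\bigl(1,e^{2\pi\nu\operatorname{Im}\gamma z}\bigr).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{term}]
Recall that $\gamma z-\gamma s=\frac{z-s}{(cz+d)(cs+d)}$. Substituting $\gamma s$ for $s$ in the integral for $R(\gamma z,\gamma w)$ gives
\[
R_\gamma(z,w)=C_\nu\int_w^z(z-s)^k(\varphi_{-\nu}|_{k+2}\gamma)(s)\,ds
\]
along any path which avoids $\gamma^{-1}\infty$. Differentiation yields \eqref{derivatives}. For \eqref{bound}, estimate the integral for $R(\gamma z,\gamma w)$ on the straight segment from $\gamma w$ to $\gamma z$. On it $|\varphi_{-\nu}(s)|=e^{2\pi\nu\operatorname{Im}s}$ is largest at an endpoint, and $\operatorname{Im}\gamma w<0$.
\end{proof}

The next lemma is the Zagier duality for a single matrix.

\begin{lem}\label{residue}
If $c\ne0$ and $\mu\ge0$, then
\[
\int_LR_\gamma(\tau,\bar\tau)\,\varphi_{-\mu}(\tau)\,d\tau
+\int_L(\varphi_{-\mu}|_{k+2}\gamma^{-1})(\tau)\,\varphi_{-\nu}(\tau)\,d\tau=0 .
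\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{residue}]
The differential
\[
\omega:=(cz+d)^k\varphi_{-\nu}(\gamma z)\,\varphi_{-\mu}(z)\,dz
\]
is holomorphic on the Riemann sphere away from $-d/c$ and $\infty$, so its residues at these two points add up to zero. We show that the two integrals are $-2\pi i$ times these residues.

On $L$ we have $\bar\tau=\tau-2i$. The first integrand is therefore the restriction of $R_\gamma(z,z-2i)\varphi_{-\mu}(z)$, whose only singularity in the half-plane $\operatorname{Im}z\le1$ is $-d/c$. As $z\to\infty$ in this half-plane, $\varphi_{-\mu}(z)$ is bounded and $\gamma z\to a/c$, so the function is $O(|z|^{-k-2})$ by \eqref{bound}. Closing the contour downwards gives $-2\pi i$ times its residue at $-d/c$. The Taylor polynomial in \eqref{taylor} contributes nothing to this residue, because $\gamma(z-2i)$ and $(cz+d)^k(\gamma z)^j$, $0\le j\le k$, are holomorphic at $-d/c$. So the first integral is $-2\pi i\Res_{-d/c}\omega$.

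The second integrand is $(a-c\tau)^{-k-2}\varphi_{-\mu}(\gamma^{-1}\tau)\varphi_{-\nu}(\tau)$. It is singular only at $a/c$ and is $O(|\tau|^{-k-2})$ at infinity in the same half-plane. So the second integral is $-2\pi i$ times its residue at $a/c=\gamma\infty$. Since $a-c\gamma z=(cz+d)^{-1}$, the substitution $\tau=\gamma z$ turns this integrand times $d\tau$ into $\omega$. Hence the second integral is $-2\pi i\Res_\infty\omega$.
\end{proof}

\section{Proofs of the main results}\label{section4}

We now sum Lemmas \ref{term} and \ref{residue} over the group.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix indices as in Definition \ref{grid} and write
\[
\alpha=\alpha_1,\qquad\beta=\alpha_2,\qquad
\mu=\frac{n_1-\kappa_{\alpha}}{\lambda}\ge0,\qquad
\nu=\frac{n_2-\kappa'_{\beta}}{\lambda}=\frac{-n_2'+\kappa_\beta}{\lambda}>0 .
\]
Let $f=f_{n_1,\alpha}:=P_{n_1,\alpha,\chi,\rho}$. It satisfies conditions (1) and (2) by section \ref{section2.2}.

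\smallskip
\emph{Construction of $G$.} For $\operatorname{Im}z>0>\operatorname{Im}w$, put
\[
\mathcal G(z,w):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}R_\gamma(z,w)\,\bar\sigma(\gamma)^{-1}\ee_\beta,
\qquad G(\tau)=G_{n_2,\beta}(\tau):=\mathcal G(\tau,\bar\tau).
\]
Each term depends only on its coset, because $R_{-\gamma}=(-1)^kR_\gamma$, $R_{T\gamma}=e^{-2\pi i\nu\lambda}R_\gamma$ and $\bar\sigma(T)\ee_\beta=e^{-2\pi i\nu\lambda}\ee_\beta$. By \eqref{height} and \eqref{bound}, the terms are $O(|ci+d|^{-k-2})$ on compact sets. So this series of holomorphic functions converges absolutely and locally uniformly, and it may be differentiated term by term. Since $R_\gamma(\tau,\bar\tau)$ is the image of $R(\tau,\bar\tau)$ under $|_{-k}\gamma$, the function $G$ has weight $-k$ and type $\bar\sigma$.

The operators $\partial/\partial\tau$ and $\partial/\partial\bar\tau$ act on $G$ as $\partial/\partial z$ and $\partial/\partial w$ act on $\mathcal G$. Moreover, $(\varphi_{-\nu}|_{k+2}\gamma)(\bar\tau)$ is the complex conjugate of $(\varphi_{\nu}|_{k+2}\gamma)(\tau)$. Hence \eqref{derivatives} gives
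\[
D^{k+1}G=(-\nu)^{k+1}P_{n_2,\beta,\bar\chi,\bar\rho},\qquad
\frac{\partial G}{\partial\bar\tau}=\frac i2\,\frac{(4\pi\nu)^{k+1}}{k!}\,v^k\,\overline{P_{n_2',\beta,\chi,\rho}} .
\]
These are \eqref{imageD} and \eqref{imagexi}. In particular $\xi_{-k}G$ is a cusp form, and $\Delta_{-k}G=0$ by \eqref{laplace}.

At a cusp $g\infty$, the terms of $G|_{-k}g$ have norms $|R_M(\tau,\bar\tau)|$ with $M\in\Gamma_\infty\backslash\Gamma g$. For $v\ge1$, those with $c\neq0$ are $O(v^{k+1}|c\tau+d|^{-k-2})$ by \eqref{height} and \eqref{bound}, so their sum is bounded by Lemma \ref{majorant}. Thus $G$ is bounded at the cusps inequivalent to $\infty$. For $g=I_2$ there is one more term, namely
\[
R(\tau,\bar\tau)\ee_\beta=\varphi_{-\nu}(\tau)\ee_\beta+O(v^ke^{-2\pi\nu v}).
\]
Therefore $G$ lies in $H^*_{-k,\bar\chi,\bar\rho}(\Gamma)$ and satisfies conditions (1) and (2).

\smallskip
\emph{Duality.} Let $A$ be the coefficient of $\varphi_\nu\ee_\beta$ in $f$, and let $B$ be the coefficient of $\varphi_\mu\ee_\alpha$ in $G^+$. Condition (3) says that $A+B=0$. Since $G^-$ involves only negative frequencies,
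\[
\lambda A=\int_i^{i+\lambda}f_\beta\,\varphi_{-\nu}\,d\tau,\qquad
\lambda B=\int_i^{i+\lambda}G_\alpha\,\varphi_{-\mu}\,d\tau ,
\]
where the subscripts on $f$ and $G$ denote components. The trivial coset contributes to neither integral. Indeed, it occurs only if $\alpha=\beta$, and then its integrand is a constant multiple of $e^{-2\pi i(\mu+\nu)u}$, where $(\mu+\nu)\lambda$ is a positive integer. Apply Lemma \ref{unfold} to $f$ with the representatives $\mathcal C^{-1}$, and to $G$ with the representatives $\mathcal C$. Unitarity gives $\bar\sigma(\gamma^{-1})_{\alpha\beta}=\sigma(\gamma)_{\beta\alpha}$, so
\[
\lambda(A+B)=\sum_{\gamma\in\mathcal C}\sigma(\gamma)_{\beta\alpha}
\Bigl(\int_L(\varphi_{-\mu}|_{k+2}\gamma^{-1})\,\varphi_{-\nu}\,d\tau
+\int_LR_\gamma(\tau,\bar\tau)\,\varphi_{-\mu}\,d\tau\Bigr).
\]
Every term vanishes by Lemma \ref{residue}. Thus the two families form a grid.

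\smallskip
\emph{Uniqueness.} Let $F$ be the difference between the forms $G_{n_2,\beta}$ of two grids. Then $F$ is bounded at every cusp, and $c_j^+(t)=0$ for $t<0$ in \eqref{expansion}. The continuous function $v^{-k/2}\|F(\tau)\|$ is $\Gamma$-invariant and bounded near the cusps, hence bounded on $\HH$. For $t\in(\ZZ+\kappa_j')/\lambda$ and any $v>0$ we have
\[
\frac1\lambda\int_{iv}^{iv+\lambda}F_j\,\varphi_{-t}\,d\tau=
\begin{cases}
c_j^+(t)&\text{if }t\ge0,\\[2pt]
c_j^-(t)\int_{4\pi|t|v}^\infty s^ke^{-s}\,ds&\text{if }t<0.
\end{cases}
\]
Let $v\to0$. The left side is $O(v^{k/2})$, while the integral on the right tends to $k!$. So all the coefficients vanish, and $F=0$. Finally, as $(n_2,\alpha_2)$ varies, condition (3) determines every coefficient $a_{n_1,\alpha_1}(l,j)$ with $l+\kappa_j>0$. Hence the forms $f_{n_1,\alpha_1}$ of the two grids agree as well.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{literal}]
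The constant term $\mathbf b\in\CC^p$ of $G_{n_2,\beta}|_{-k}g$ is fixed by $\bar\sigma(T_g)$. So it is zero if $1$ is not an eigenvalue of $\sigma(T_g)$.

Conversely, suppose that $\sigma(T_g)\mathbf x=\mathbf x\ne0$. Put $\Gamma_g=\pm\langle T_g\rangle$ and
\[
E:=\sum_{\gamma\in\Gamma_g\backslash\Gamma}(1|_{k+2}\,g^{-1}\gamma)\,\sigma(\gamma)^{-1}\mathbf x .
\]
By Lemma \ref{majorant} for the group $g^{-1}\Gamma g$, this holomorphic form tends to $\mathbf x$ at $g\infty$ and to $0$ at $\infty$. So its expansion at $\infty$ contains a term $A\varphi_\nu\ee_\beta$ with $A\ne0$ and $\nu=(n_2-\kappa'_\beta)/\lambda>0$. Take $\mathbf b$ for this index $(n_2,\beta)$. We unfold as in Lemma \ref{unfold}, using the powers of $T$ for $E$ and those of $T_g$ for $G_{n_2,\beta}$. This gives
\begin{align*}
\lambda A&=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_g}(\sigma(\gamma)\mathbf x)_\beta
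\int_L\bigl(1|_{k+2}(\gamma g)^{-1}\bigr)\,\varphi_{-\nu}\,d\tau,\\
h\sum_{j=1}^p\mathbf x_j\mathbf b_j&=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_g}(\sigma(\gamma)\mathbf x)_\beta
\int_LR_{\gamma g}(\tau,\bar\tau)\,d\tau .
\end{align*}
Each $\gamma g$ has nonzero lower left entry. Lemma \ref{residue} with $\mu=0$ now shows that $h\sum_j\mathbf x_j\mathbf b_j=-\lambda A\neq0$, so $\mathbf b\ne0$.
\end{proof}

\end{document}
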